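\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bN}{\overline{\mathbb N}}

\begin{document}

\title[On the asymptotic number of legal Go positions]
{On the asymptotic number\\ of legal Go positions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Go position is legal when each of its strings of stones touches an empty point.
Tromp and Farneb\"ack conjectured that the number of legal positions on the $m\times n$
board is $A\,B^{m+n}L^{mn}$, for three constants $A,B,L$, up to an exponentially small
relative error. We prove this conjecture.

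\noindent
The proof shows that, on any graph of maximum degree four, the state of a vertex in a
uniformly random legal position has a law which is determined by the ball of radius $r$
around that vertex, up to an error exponentially small in $r$. It also gives a deterministic
fully polynomial approximation scheme for the number of legal positions on these graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent In a position of the game of Go, each vertex of a grid is empty or carries a black
or a white stone. A \emph{string} is a connected component of the stones of one colour, and a
\emph{liberty} of a string is an empty vertex adjacent to it. Strings without a liberty are
removed during play, so a position is called \emph{legal} when every string has a liberty.
Let $N(m,n)$ be the number of legal positions on the grid with $m\times n$ vertices.

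\medskip\noindent Tromp and Farneb\"ack~\cite{TF} proved that $N(m,n)^{1/mn}$ converges, as
$m,n\to\infty$, to a constant $L$ which they named the \emph{base of liberties}. They also
designed an algorithm for $N(m,n)$, which eventually gave the exact value of
$N(19,19)\approx 2.08\times10^{170}$~\cite{T}. Their counts are matched with great accuracy
by the expression $A\,B^{m+n}L^{mn}$, where
\[
A\approx0.8506399258,\qquad B\approx0.9655350593,\qquad L\approx2.9757341920,
\]
and they conjectured a positive answer to the following question.

\begin{question}\label{q:grid}
Are there constants $A,B>0$ and $\varphi<1$ such that, for $n=\Theta(m)$,
\[ N(m,n)=A\,B^{m+n}L^{mn}\,\bigl(1+O(m\varphi^m)\bigr)\ ? \]
\end{question}

\noindent In the language of statistical mechanics, $L$, $B$ and $A$ are the contributions of
the bulk, the sides and the corners. Such an expansion is expected when correlations decay
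exponentially, up to the boundary. The difficulty is that legality is a hard constraint of
unbounded range, since a stone may owe its life to a liberty which is arbitrarily far away.

\medskip\noindent Our answer, stated in full in Theorems~\ref{thm:main}
and~\ref{thm:graphs}, is the following.

\begin{quote}
The conjecture of Tromp and Farneb\"ack is true, with an error term which is uniform over all
rectangles. The decay of correlations behind it holds on every graph of maximum degree four,
and on such graphs the number of legal positions can be approximated deterministically in
polynomial time.
\end{quote}

\medskip\noindent Legal positions on general graphs were studied by Farr~\cite{F}, who
introduced the Go polynomials and showed that they are \#P--hard to compute; see~\cite{FM}
for a recent account. Farr and Schmidt~\cite{FS} used transfer matrices to bound the growth
constants of several lattices. As far as we know, earlier rigorous asymptotics for boards
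growing in both directions concern only the leading term $mn\log L$ of $\log N(m,n)$.

\medskip\noindent Our proof belongs to the correlation decay method of Weitz~\cite{W} and of
Bandyopadhyay and Gamarnik~\cite{BG}, and it borrows several devices from that literature.
Splitting a vertex into one copy per neighbour is due to Weitz. Liu and Lu~\cite{LL} treated
clauses of unbounded length by expanding them one variable at a time. Measuring errors through
a potential function is done, for instance, in~\cite{RSTVY,LLY,LL}. The passage from
one--site probabilities to bulk and surface terms is the sequential method of Gamarnik and
Katz~\cite{GK}. What we add is a recursion for the probability that a string is captured, and
a proof that this recursion contracts. The error in a probability $q$ is measured against
$q\log(1/q)$, which makes the estimate insensitive to the size and shape of the string. The
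contraction then reduces to a few one--variable inequalities which can be checked with a
pocket calculator.

\medskip\noindent Section~\ref{sec:background} sets up the recursion and its approximants of
finite depth. In Section~\ref{sec:main} we answer Question~\ref{q:grid}, assuming two lemmas.
Section~\ref{sec:graphs} deals with general graphs of degree at most four, and
Section~\ref{sec:comments} lists what remains open. The two lemmas are proved in
Section~\ref{sec:proofs}, which begins with the inequality responsible for the contraction.

\section{Background Material}\label{sec:background}

\subsection{Boards and positions}\

\medskip\noindent There are three \emph{states}: the empty state $0$ and the two
\emph{colours} $\bullet$ and $\circ$. The colour opposite to $a$ is written $\bar a$.

\begin{definition}[Boards]
A \emph{board} $I$ is a finite simple graph in which each vertex is either \emph{free} or
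\emph{fixed} to one of the three states, and in which every free vertex has degree at most
four. The board is \emph{plain} if no vertex is fixed to a colour.
\end{definition}

\noindent A \emph{position} $\sigma$ assigns a state to each free vertex. Strings, liberties
and legality are defined as in the introduction, with the fixed vertices taken into account.
We write $\cL(I)$ for the set of legal positions and $N(I)$ for its cardinality. The board is
\emph{feasible} if $N(I)>0$, and then $\mu_I$ denotes the uniform probability on $\cL(I)$.
For an infeasible board we put $\mu_I:=0$. Plain boards are feasible. If $z$ is free,
$I[z=a]$ is the board obtained by fixing $z$ to the state $a$.

\medskip\noindent Removing the stone at a free vertex $z$ preserves legality, because every
remaining piece of its string is adjacent to $z$. Hence, for a feasible board,
\begin{equation}\label{eq:marginal}
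\mu_I(\sigma_z=a)=\frac{R_a}{1+R_\bullet+R_\circ},\qquad\text{where}\quad
R_a=R_a(I,z):=\frac{N(I[z=a])}{N(I[z=0])}\in[0,1].
\end{equation}
Any probability vector $(p_0,p_\bullet,p_\circ)$ of this form satisfies
\begin{equation}\label{eq:apriori}
p_0\ge\tfrac13,\qquad p_\bullet+p_\circ\le\tfrac23,\qquad
\max(p_\bullet,p_\circ)\le\tfrac12 .
\end{equation}
To break ties we assume that the vertices of a board are totally ordered. Vertices added
later come last, in order of creation.

\subsection{Capture tests}\

\medskip\noindent Let $y$ be a leaf of $I$ which is fixed to $0$, let $u$ be its neighbour,
and let $c$ be a colour. We consider the events
\begin{align*}
\cC(y,c)&:=\{u\text{ has colour }c\text{, and }y\text{ is the only liberty of its string}\},\\
\cC^*(y,c)&:=\cC(y,c)\cup\{u\text{ has colour }\bar c\}.
\end{align*}

\begin{definition}[Tests]\label{def:test}
A \emph{test} is a pair $(I,X)$, where $X$ is one of these two events. It is \emph{weak} if
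$X=\cC(y,c)$ and $u$ is free, and \emph{strong} otherwise. A test is either \emph{decided},
with value $0$ or $1$, or it has a \emph{pivot}, according to the following rules.
\begin{enumerate}
\item If $u$ is free, the pivot is $u$.
\item If $u$ is fixed to $0$ or to $\bar c$, the test is decided. Its value is $1$ if
$X=\cC^*(y,c)$ and $u$ is fixed to $\bar c$, and $0$ otherwise.
\item If $u$ is fixed to $c$, let $S$ be its component among the vertices fixed to $c$.
If $S$ has a neighbour other than $y$ which is fixed to $0$, the test is decided with
value $0$. Otherwise the pivot is the first free neighbour of $S$, and if there is no
free neighbour the test is decided with value $1$.
\end{enumerate}
\end{definition}

\noindent On a feasible board the value of a decided test is $\mu_I(X)$. If the test has a
pivot $z$, then $X$ forces $z$ to carry a stone, so that
\begin{equation}\label{eq:pivot}
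\mu_I(X)=\sum_{a\in\{\bullet,\circ\}}\mu_I(\sigma_z=a)\,\mu_{I[z=a]}(X).
\end{equation}

\medskip\noindent Conversely, the ratio $R_a(I,z)$ can be expressed through tests. Let $z$ be
free, with neighbours $u_1,\dots,u_d$, the free ones being listed last, and let $a$ be a
colour. We define the following boards.
\begin{itemize}
\item $I_0$ is obtained from $I$ by deleting $z$ and attaching to each $u_k$ a new leaf $y_k$
fixed to $0$.
\item For $1\le k\le d$, $I_k$ is obtained from $I_{k-1}$ by changing the state of $y_k$ to
$a$ and attaching to $y_k$ a new leaf fixed to $0$.
\item $I_*$ is obtained from $I[z=a]$ by attaching to $z$ a new leaf $y_*$ fixed to $0$.
\end{itemize}
The list $\cT_a(I,z)$ consists of the $d$ \emph{neighbour tests}
$(I_{k-1},\cC(y_k,\bar a))$, $1\le k\le d$, followed by the \emph{suicide test}
$(I_*,\cC(y_*,a))$. There is one exception. If $u_d$ is free and $u_1,\dots,u_{d-1}$ are all
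fixed to $\bar a$, the last two tests are replaced by the single \emph{merged test}
$(I_{d-1},\cC^*(y_d,a))$. We shall see that $R_a(I,z)$ is the product of the numbers
$1-\mu_J(X)$ over the tests $(J,X)$ in this list.

\subsection{Approximants of finite depth}\

\medskip\noindent Let $t\in[0,1]$ be a parameter. We define numbers $q_r(I,X)\in[0,1]$, for
all tests and all $r\ge0$, by induction on $r$. If the test is decided, $q_r(I,X)$ is its
value. If it has a pivot $z$, then
\begin{equation}\label{eq:qr}
q_0(I,X):=t\,\mu_I(X),\qquad
q_r(I,X):=\sum_{a\in\{\bullet,\circ\}}p_{r,a}(I,z)\,q_{r-1}(I[z=a],X).
\end{equation}
Here, for $r\ge1$ and any free vertex $z$, we put $R_{r,0}:=1$ and
\begin{equation}\label{eq:pr}
R_{r,a}:=\prod_{T\in\cT_a(I,z)}\bigl(1-q_{r-1}(T)\bigr)\quad(a\ne0),\qquad
p_{r,a}(I,z):=\frac{R_{r,a}}{1+R_{r,\bullet}+R_{r,\circ}} .
\end{equation}
All these quantities are smooth functions of $t$, and the vector $(p_{r,a})_a$
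satisfies~\eqref{eq:apriori}. It follows, using~\eqref{eq:pivot} when $r=0$, that
\begin{equation}\label{eq:range}
q_r\le\tfrac23\ \text{ for undecided tests},\qquad q_r\le\tfrac12\ \text{ for weak tests}.
\end{equation}

\medskip\noindent The value of $p_{r,a}(I,z)$ at $t=0$ is denoted by $\hat p_{r,a}(I,z)$ and
called the \emph{approximant of depth $r$}. It is computed as if every string whose fate is
still open after $r$ steps escaped capture.

\section{Main Result}\label{sec:main}

\noindent The following theorem settles Question~\ref{q:grid}. All implied constants are
absolute.

\begin{theorem}\label{thm:main}
There are constants $A,B,L>0$ and $\varphi\in(0,1)$ such that, for all $m,n\ge1$,
\begin{equation}\label{eq:main}
N(m,n)=A\,B^{m+n}L^{mn}\exp\bigl(O(m\varphi^n+n\varphi^m)\bigr).
\end{equation}
More precisely, there are positive numbers $\alpha_m,\lambda_m$ such that
\[
N(m,n)=\alpha_m\lambda_m^n\,e^{O(m\varphi^n)},\qquad
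\lambda_m=B\,L^m e^{O(\varphi^m)},\qquad \alpha_m=A\,B^m e^{O(\varphi^m)} .
\]
\end{theorem}

\noindent We deduce it from two lemmas, which are proved in
Sections~\ref{sec:proof-exact} and~\ref{sec:proof-decay}. By the \emph{ball} of radius $r$
around $x$ we mean the board induced on the vertices at distance at most $r$ from $x$, with
its order and with $x$ as a root.

\begin{lemma}[Exactness and locality]\label{lem:exact}
Let $x$ be a free vertex of a feasible board $I$, and let $r\ge1$.
\begin{enumerate}
\item[(i)] At $t=1$ we have $p_{r,a}(I,x)=\mu_I(\sigma_x=a)$ for every state $a$.
\item[(ii)] If $I$ is plain, then $\hat p_{r,a}(I,x)$ depends only on the ball of radius $r$
around $x$. Its evaluation involves at most $12^r$ tests.
\end{enumerate}
\end{lemma}

\begin{lemma}[Exponential loss of memory]\label{lem:decay}
There are absolute constants $K\ge1$ and $\rho\in(0,1)$ such that, for every board $I$, free
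vertex $x$, state $a$, integer $r\ge1$ and $t\in[0,1]$,
\[ \Bigl|\frac{d}{dt}\,p_{r,a}(I,x)\Bigr|\le K\rho^r . \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrating over $t$ and using~\eqref{eq:apriori}, we get for every feasible board
\begin{equation}\label{eq:approx}
\bigl|\mu_I(\sigma_x=a)-\hat p_{r,a}(I,x)\bigr|\le K\rho^r,\qquad
\Bigl|\log\frac{\mu_I(\sigma_x=0)}{\hat p_{r,0}(I,x)}\Bigr|\le3K\rho^r .
\end{equation}
Let $G$ be an ordered graph of maximum degree at most four, seen as a board whose vertices
are all free. Let $G_x$ be the plain board in which the vertices preceding $x$ are fixed to
$0$. The empty position has probability $1/N(G)$, so
\begin{equation}\label{eq:chain}
\log N(G)=-\sum_{x}\log\mu_{G_x}(\sigma_x=0).
\end{equation}

\medskip\noindent Take for $G$ the $m\times n$ grid in lexicographic order. The term
$-\log\mu_{G_x}(\sigma_x=0)$ is a function $g(i,i',j,j')\in[0,\log3]$ of the distances from
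$x$ to the four sides, where $i+i'=m-1$ and $j+j'=n-1$. Say that two tuples are
\emph{$r$--close} if they coincide after each entry $k$ is replaced by $\min(k,r)$. Two
$r$--close quadruples give isomorphic balls of radius $r$. By Lemma~\ref{lem:exact}(ii)
and~\eqref{eq:approx}, their values under $g$ differ by at most $6K\rho^r$. Hence $g$ extends,
with the same property, to $\bN^4$, where $\bN:=\{0,1,\dots,\infty\}$.

\medskip\noindent We need a summation formula. Suppose that $F:\bN^2\to\mathbb R$ varies by
at most $M\theta^r$ between $r$--close pairs, for all $r\ge0$, where $0<\theta<1$. Put
\[
\partial F:=\sum_{k\ge0}\bigl(F(k,\infty)+F(\infty,k)-2F(\infty,\infty)\bigr)=O_\theta(M).
\]
We have $|F(i,i')-F(i,\infty)-F(\infty,i')+F(\infty,\infty)|\le2M\theta^{\max(i,i')}$.
Summing this over $i+i'=m-1$, and adding the tail of the series $\partial F$, gives
\begin{equation}\label{eq:sum}
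\sum_{i+i'=m-1}F(i,i')=m\,F(\infty,\infty)+\partial F+O_\theta(M\theta^{m/2}).
\end{equation}

\medskip\noindent We apply this three times. First, take
$F_m(j,j'):=\sum_{i+i'=m-1}g(i,i',j,j')$, with $M=6Km$ and $\theta=\rho$. Setting
$\log\lambda_m:=F_m(\infty,\infty)$ and $\log\alpha_m:=\partial F_m$, we obtain
from~\eqref{eq:chain}
\[ \log N(m,n)=n\log\lambda_m+\log\alpha_m+O(m\rho^{n/2}). \]
Second, take $F=g(\cdot,\cdot,\infty,\infty)$. This gives constants $L,B>0$ with
\[ \log\lambda_m=m\log L+\log B+O(\rho^{m/2}). \]
Third, for $k\ge0$ take
\[
\Delta_k(i,i'):=g(i,i',k,\infty)+g(i,i',\infty,k)-2g(i,i',\infty,\infty).
\]
This function is bounded by $12K\rho^k$. Between $r$--close pairs it varies by at most
$24K\rho^{\max(k,r)}$, so~\eqref{eq:sum} applies with $M=24K\rho^{k/2}$ and
$\theta=\sqrt\rho$. Summing over $k$ we find
\[
\log\alpha_m=\sum_{k\ge0}\ \sum_{i+i'=m-1}\Delta_k(i,i')=m\log B'+\log A+O(\rho^{m/4}),
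\]
where $\log B':=\sum_k\Delta_k(\infty,\infty)$ and $\log A:=\sum_k\partial\Delta_k$ are
absolutely convergent.

\medskip\noindent With $\varphi:=\rho^{1/4}$, the three estimates give
\[
\log N(m,n)=mn\log L+n\log B+m\log B'+\log A+O(m\varphi^n+n\varphi^m).
\]
Finally, letting $n\to\infty$ in the identity $N(n,n+1)=N(n+1,n)$ shows that $B'=B$.
\end{proof}

\begin{remark}
It follows from~\eqref{eq:main} that
\[ \frac{N(n,n)\,N(n+1,n+1)}{N(n,n+1)^2}=L+O(n\varphi^n). \]
This is the ratio used in~\cite{TF} to estimate $L$. Its convergence was conditional on the
conjecture.
\end{remark}

\section{Generalization to graphs of degree at most four}\label{sec:graphs}

\noindent The two lemmas use neither planarity nor the polynomial growth of the grid. They
therefore have the following consequences for arbitrary graphs.

\begin{theorem}\label{thm:graphs}
Consider the class of finite graphs $G=(V,E)$ of maximum degree at most four.
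\begin{enumerate}
\item[(i)] If $x\in G$ and $x'\in G'$ have isomorphic rooted neighbourhoods of radius $r$,
then $|\mu_G(\sigma_x=a)-\mu_{G'}(\sigma_{x'}=a)|\le2K\rho^r$ for every state $a$.
\item[(ii)] There is a deterministic algorithm which, given $G$ and $\varepsilon\in(0,1)$,
computes $N(G)$ within a factor $e^{\pm\varepsilon}$ in time polynomial in $|V|/\varepsilon$.
\item[(iii)] Let $G_k=(V_k,E_k)$ be a sequence in the class such that, for every $r$, the law
of the $r$--neighbourhood of a uniformly chosen vertex converges. Then
$|V_k|^{-1}\log N(G_k)$ converges.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), order the two graphs so that the isomorphism is increasing, and apply
Lemma~\ref{lem:exact}(ii) and~\eqref{eq:approx}.

\medskip\noindent For (ii), let $r\ge1$ be the least integer with
$3K|V|\rho^r\le\varepsilon$, and output $\prod_x\hat p_{r,0}(G_x,x)^{-1}$. This has the
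required accuracy by~\eqref{eq:approx} and~\eqref{eq:chain}. The number of tests is at most
$12^r|V|$, and each level of the recursion multiplies the length of the rational numbers
involved by a bounded factor. Since $r=O(1+\log(|V|/\varepsilon))$, the running time is
polynomial.

\medskip\noindent For (iii), average~\eqref{eq:chain} over all orders of $V$. The average of
$-\log\hat p_{r,0}(G_x,x)$ is a function $\Gamma_r$ of the rooted $r$--neighbourhood of $x$
alone. By~\eqref{eq:approx}, $|V|^{-1}\log N(G)$ is within $3K\rho^r$ of the mean of
$\Gamma_r$ over $V$. This mean converges along the sequence, and $r$ is arbitrary.
\end{proof}

\section{Comments and Open Questions}\label{sec:comments}

\noindent We have not tried to optimize the rate. The proof gives $\rho=1/(1+10^{-7})$, while
the data of~\cite{TF} suggest a very fast convergence. In particular, our bounds do not
certify the decimal values of $A$, $B$ and $L$ quoted in the introduction, and the algorithm
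of Theorem~\ref{thm:graphs} is not practical. It would be interesting to have a value of
$\varphi$ small enough to certify these digits.

\medskip\noindent The restriction to plain boards in Lemma~\ref{lem:exact}(ii) is needed. A
long fixed string with exactly two possible liberties couples these two vertices, however far
apart they are.

\medskip\noindent The degree bound enters through the list of cases in
Proposition~\ref{prop:ineq}, where there is little room to spare. Our argument does not cover
the triangular and cubic lattices, nor positions with more than two colours, and we do not
know whether correlations decay in those cases.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary result: an inequality for tilted marginals}\label{sec:ineq}\

\medskip\noindent Let $Q:=7/10$. For $\kappa\in\{1,Q\}$ put
\[ h_\kappa(q):=\frac{q\log(\kappa/q)}{1-q}, \]
with $h_\kappa(0):=0$ and $h_1(1):=1$. We have
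\begin{equation}\label{eq:hmax}
0\le h_1\le1\ \text{ on }[0,1],\qquad 0\le h_Q\le\tfrac38\ \text{ on }[0,\tfrac12].
\end{equation}
The last bound holds because $q\,(\log(Q/q)+\frac38)\le Qe^{-5/8}<\frac38$.

\medskip\noindent We say that a pair of real numbers $(R,\ell)$ has \emph{type} $(n,f)$ if
there are $q_1,\dots,q_n\in[0,1]$ and $s_1,\dots,s_f\in[0,\frac12]$ such that
\[
R=\prod_{k=1}^n(1-q_k)\prod_{k=1}^f(1-s_k),\qquad
|\ell|\le\sum_{k=1}^nh_1(q_k)+\sum_{k=1}^fh_Q(s_k).
\]
Such a pair also has the types $(n+1,f)$ and $(n,f+1)$, and the type $(n+1,f-1)$ if $f\ge1$.

\begin{proposition}\label{prop:ineq}
Let $\delta:=10^{-5}$. Given two pairs $(R_1,\ell_1)$ and $(R_2,\ell_2)$, put
$Z:=1+R_1+R_2$ and $\bar\ell:=(R_1\ell_1+R_2\ell_2)/Z$.
\begin{enumerate}
\item[(a)] Suppose that the two types form, in either order, a column of the array
\[
\begin{array}{c|c|c|c|c|c}
(3,0)&(2,0)&(2,1)&(2,2)&(1,2)&(1,3)\\
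(1,0)&(2,0)&(1,1)&(0,2)&(1,2)&(0,3)
\end{array}
\]
Then $R_1e^{\ell_1}+R_2e^{\ell_2}\le(1-\delta)\,Ze^{\bar\ell}$.
\item[(b)] Suppose that the two types are $(i,f)$ and $(j,f)$, with $i+j+f\le3$. Then
$R_1e^{\ell_1}\le(1-\delta)\,Q\,Ze^{\bar\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: one factor.} For $\gamma>0$, the derivative of $\log(1-q)+\gamma h_\kappa(q)$
on $(0,1)$ is $\gamma D(q)/(1-q)^2$, where
\[ D(q):=\log(\kappa/q)-(1+1/\gamma)(1-q). \]
The function $D$ is convex, with $D(0+)=+\infty$ and $D(1)\le0$. Suppose that $D(\bar q)<0$
for some $\bar q<\gamma/(\gamma+1)$. Then $D$ changes sign exactly once in $(0,1)$, at a
point $q_*<\bar q$, and $\gamma h_\kappa(q_*)=(\gamma+1)q_*$. Therefore
\[
\sup_q\,(1-q)e^{\gamma h_\kappa(q)}=(1-q_*)e^{(\gamma+1)q_*}\le(1-\bar q)e^{(\gamma+1)\bar q}.
\]
We use this in four cases.
\[
\begin{array}{c|c|c|c|c|c}
\gamma&\kappa&\bar q&\log(\kappa/\bar q)&(1+1/\gamma)(1-\bar q)&(1-\bar q)e^{(\gamma+1)\bar q}\\
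\hline
9/5&1&0.384&0.9571\ldots&0.9582\ldots&<1.806\\
9/5&Q&0.203&1.2378\ldots&1.2397\ldots&<1.408\\
3/2&1&0.325&1.1239\ldots&1.125&<1.522\\
3/2&Q&0.178&1.3692\ldots&1.37&<1.283
\end{array}
\]
Multiplying over the factors, we see that a pair of type $(n,f)$ satisfies
\begin{equation}\label{eq:moments}
R\,e^{9|\ell|/5}\le1.806^n\,1.408^f,\qquad R\,e^{3|\ell|/2}\le1.522^n\,1.283^f .
\end{equation}
In both parts of the proposition we have $|\ell_1|,|\ell_2|\le4$, hence
$Ze^{\bar\ell}\le3e^4<200$.

\medskip\noindent\emph{Step 2: proof of} (a). Let $\psi(x):=e^x-1-x$. We claim that
\begin{equation}\label{eq:psi}
\psi(\ell-\tfrac15)\le0.0941\,e^{9|\ell|/5}\qquad\text{for all }\ell\in\mathbb R .
\end{equation}
At the maximum of $e^{-9x/5}\psi(x)$ over $x>0$ we have $(e^x-1)/x=9/4$. This forces
$x>1.44$ and $\psi(x)=5x/4$. As $xe^{-9x/5}$ decreases for $x>5/9$, the maximum is at most
$1.8\,e^{-2.592}<0.1348$. At the maximum of $e^{-9x/5}\psi(-x)$ over $x>0$ we have
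$(1-e^{-x})/x=9/14$. This forces $x>0.9$ and $\psi(-x)=5x/14$, so that maximum is at most
$\frac9{28}e^{-1.62}<0.064$. Both $0.1348\,e^{-9/25}$ and $0.064\,e^{9/25}$ are less than
$0.0941$. This proves~\eqref{eq:psi} for $\ell\ge\frac15$ and for $\ell<\frac15$
respectively.

\medskip\noindent For the six columns of the array, \eqref{eq:moments} bounds
$R_1e^{9|\ell_1|/5}+R_2e^{9|\ell_2|/5}$ by
\[ 7.70,\quad6.53,\quad7.14,\quad8.45,\quad7.17,\quad7.84 . \]
Using $e^{\bar\ell-1/5}\ge\frac45+\bar\ell$ and then~\eqref{eq:psi}, we get
\[
e^{-1/5}\Bigl(Ze^{\bar\ell}-\sum_{k=1}^2R_ke^{\ell_k}\Bigr)
\ge\frac45-\sum_{k=1}^2R_k\,\psi(\ell_k-\tfrac15)\ge\frac45-0.0941\cdot8.45>0.004 .
\]
Since $\delta Ze^{\bar\ell}<0.002$, part (a) follows.

\medskip\noindent\emph{Step 3: proof of} (b). Increasing $i$ if necessary, we assume that
$i+j+f=3$. Let $\chi(x):=e^x/Q-1-x$. From $e^{\bar\ell}\ge1+\bar\ell$ we get
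\[
Ze^{\bar\ell}-R_1e^{\ell_1}/Q\ \ge\ 1+W-U,\qquad\text{where}\quad
U:=R_1\chi(\ell_1),\quad W:=R_2(1+\ell_2).
\]
It is enough to show that $1+W-U\ge0.002$.

\medskip\noindent We first bound $U$. For $x\ge0$ we have $\chi(-x)\le\chi(x)$. The Taylor
coefficients of $3e^{3x/2}-7\chi(x)$ are positive from the third order on, and keeping two of
them gives
\[
3e^{3x/2}-7\chi(x)\ge x\,\bigl(1.5-1.625\,x+0.216\,x^3+0.106\,x^4\bigr)\ge0 .
\]
For the last inequality, the tangent at $x=6/5$ shows that
$0.216\,x^3+0.106\,x^4\ge1.66\,x-1.41$. Thus $\chi(\ell)\le\frac37e^{3|\ell|/2}$ for all
$\ell$, and~\eqref{eq:moments} yields
\[ U\le\tfrac37\cdot1.522^i\,1.283^f . \]
This gives the second column of the following table, which covers all ten triples.
\[
\begin{array}{c|c|c}
(i,j,f)&U\le&W\ge\\ \hline
(3,0,0)&1.512&1\\
(2,0,1)&1.274&0.312\\
(1,0,2)&1.074&0.08\\
(0,0,3)&0.906&-0.06\\
(2,1,0)&0.993&0\\
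(1,1,1)&0.837&-0.108\\
(0,1,2),\ (1,2,0),\ (0,2,1),\ (0,3,0)&0.706&-0.194
\end{array}
\]
In each row $1+W-U\ge0.006$, so it remains to justify the third column.

\medskip\noindent In the first row, $R_2=1$ and $\ell_2=0$. In the second, $R_2\ge\frac12$
and $|\ell_2|\le\frac38$ by~\eqref{eq:hmax}. In the fifth, $|\ell_2|\le1$. In the fourth,
$W<0$ implies $1<|\ell_2|\le\frac98$, and then $R_2\le1.283^3e^{-3/2}<0.48$
by~\eqref{eq:moments}. In the last two rows we use $x-1\le\frac23e^{-5/2}e^{3x/2}$, which
with~\eqref{eq:moments} gives $W\ge-0.055\cdot1.522^j\,1.283^f$.

\medskip\noindent In the third row, $R_2=(1-s_1)(1-s_2)\ge\frac14$ and
$|\ell_2|\le\frac34$. If $R_2\ge0.32$, then $W\ge R_2/4\ge0.08$. Otherwise, put
$\beta:=\frac12-\log\frac75=0.1635\ldots$. The concave function $s\log(Q/s)$ lies below its
tangent at $s=\frac12$, which means that $h_Q(s)\le\frac12+\beta-\beta/(1-s)$. Hence
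\[
W\ge\beta\bigl((1-s_1)+(1-s_2)-2R_2\bigr)\ge2\beta\bigl(\sqrt{R_2}-R_2\bigr)
\ge2\beta\b\bigl(\sqrt{0.32}-0.32\bigr)>0.08 . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exact}}\label{sec:proof-exact}\

\subsubsection{The product formula}\

\medskip\noindent Let $z$ be a free vertex of a feasible board $I$, and let $a$ be a colour.
The boards $I[z=0]$, $I[z=a]$, $I_k$ and $I_*$ have the same free vertices, so their sets of
legal positions can be compared. We claim that
\begin{align*}
\cL(I_0)&=\cL(I[z=0]),&\cL(I_k)&=\cL(I_{k-1})\setminus\cC(y_k,\bar a),\\
\cL(I_*)&=\cL(I_d),&\cL(I[z=a])&=\cL(I_*)\setminus\cC(y_*,a).
\end{align*}
Splitting an empty vertex has no effect on legality, which is the first identity. In passing
from $I_{k-1}$ to $I_k$, a string of colour $a$ through $u_k$ absorbs $y_k$ and gains a new
liberty, while a string of colour $\bar a$ through $u_k$ loses the liberty $y_k$. No other
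string is affected, which gives the second identity. In both $I_d$ and $I_*$, the strings of
colour $a$ through the $u_k$ always have a liberty, and the remaining strings have the same
liberties in the two boards. This gives the third identity. The fourth is immediate.

\medskip\noindent In the exceptional case, where $u_d$ is free and the other neighbours of
$z$ are fixed to $\bar a$, we also have
\[ \cL(I[z=a])=\cL(I_{d-1})\setminus\cC^*(y_d,a). \]
Indeed, take $\sigma\in\cL(I_{d-1})$ and place a stone of colour $a$ at $z$. If $u_d$ is
empty, the result is legal. If $u_d$ has colour $\bar a$, the new stone has no liberty. If
$u_d$ has colour $a$, the result is legal exactly when the string of $u_d$ in $I_{d-1}$ has a
liberty other than $y_d$.

\medskip\noindent Telescoping, we obtain in all cases
\begin{equation}\label{eq:product}
R_a(I,z)=\prod_{(J,X)\in\cT_a(I,z)}\bigl(1-\mu_J(X)\bigr).
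\end{equation}
Moreover, a board $J$ in this list can be infeasible only if an earlier factor, belonging to
a feasible board, is zero.

\medskip\noindent Now set $t=1$. We show by induction on $r$ that $q_r(I,X)=\mu_I(X)$ for
every test on a feasible board. This holds for $r=0$ and for decided tests. If it holds for
$r-1$, then \eqref{eq:pr} and~\eqref{eq:product} give $R_{r,a}=R_a(I,z)$, because the factors
belonging to infeasible boards are multiplied by zero. Thus $p_{r,a}(I,z)=\mu_I(\sigma_z=a)$
by~\eqref{eq:marginal}. Comparing \eqref{eq:qr} with~\eqref{eq:pivot}, where infeasible
boards again have weight zero, completes the induction. This proves (i).

\subsubsection{Locality}\

\medskip\noindent Set $t=0$, so that $q_0$ can be read off from
Definition~\ref{def:test}, and let $I$ be plain. Along any branch of the recursion for
$p_{r,a}(I,x)$, at most $r$ vertices of $I$ are fixed or split. Call them \emph{visited}; the
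first one is $x$. Every fixed stone met along the branch is a visited vertex or one of the
leaves that replaced it. Hence each pivot is adjacent in $I$ to a vertex visited earlier, and
all visited vertices lie within distance $r-1$ of $x$.

\medskip\noindent Apart from the leaves that it creates, the recursion inspects only the
visited vertices and their neighbours. So it depends only on the ball of radius $r$. Finally,
it starts with at most $10$ tests, and each test calls at most $12$ others. This proves (ii).
\qed

\subsection{Proof of Lemma~\ref{lem:decay}}\label{sec:proof-decay}\

\subsubsection{The tests at a pivot}\label{sec:profiles}\

\medskip\noindent Let $z$ be the pivot of a test $(I,X)$. Discard from $\cT_a(I,z)$ the tests
which are decided with value $0$, since they do not affect $R_{r,a}$. We say that the colour
$a$ has \emph{profile} $(n,f)$ if at most $n$ strong tests and at most $f$ weak tests remain.
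A neighbour test in $\cT_a(I,z)$ is discarded when the neighbour is fixed to $0$ or to $a$,
and it is weak when the neighbour is free. There are two cases.

\medskip\noindent\emph{Case 1: $z$ has a neighbour fixed to $0$.} This happens, in
particular, whenever $(I,X)$ is weak. No test is merged, and both suicide tests are decided
with value $0$. Suppose that $z$ has $i$ neighbours fixed to $\bar a$, $j$ neighbours fixed
to $a$, and $f$ free neighbours. Then $i+j+f\le3$, and the colours $a$ and $\bar a$ have
profiles $(i,f)$ and $(j,f)$. These are the types in Proposition~\ref{prop:ineq}(b). Up to
order, they are also bounded entrywise by a column in part (a).

\medskip\noindent\emph{Case 2: $z$ has no neighbour fixed to $0$.} Then $z$ was chosen by
rule (3) of Definition~\ref{def:test}. So $z$ has a neighbour $s$ in a connected set $S$ of
vertices fixed to $c$, and $S$ is adjacent to the empty leaf $y$. In all the boards $I_k$ and
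$I_*$, the string of $s$ keeps the liberty $y$. Therefore both neighbour tests at $s$ are
decided with value $0$, and so is the suicide test for the colour $c$.

\medskip\noindent Among the other neighbours of $z$, let $i$ be fixed to $c$, let $j$ be
fixed to $\bar c$, and let $f$ be free, so that $i+j+f\le3$. Then $\bar c$ has profile
$(i+1,f)$ and $c$ has profile $(j,f)$. Up to order, these are bounded by a column in
Proposition~\ref{prop:ineq}(a), with two exceptions.
\begin{itemize}
\item If $(i,j,f)=(3,0,0)$, the suicide test for $\bar c$ is decided with value $1$. Then
$R_{r,\bar c}=0$ identically, so we may discard the other tests for $\bar c$. The profiles
become $(1,0)$ and $(0,0)$.
\item If $(i,j,f)=(2,0,1)$, the last two tests for $\bar c$ are merged. The profiles are
therefore $(3,0)$ and $(0,1)$.
\end{itemize}
Both exceptions are covered by the first column, since a pair of type $(0,1)$ also has type
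$(1,0)$.

\subsubsection{The induction}\

\medskip\noindent Let $\eta:=10^{-7}$ and $\tau_r:=\eta(1+\eta)^r$, and denote by a prime the
derivative with respect to $t$. Put $\kappa:=Q$ for a weak test and $\kappa:=1$ for a strong
one. We prove by induction on $r$ that, for every test and every $t\in[0,1]$,
\begin{equation}\label{eq:induction}
\tau_r\,|q_r'|\le q_r\log(\kappa/q_r)+\eta .
\end{equation}
The first term on the right is nonnegative, by~\eqref{eq:range}. So \eqref{eq:induction}
holds for decided tests, and it holds for $r=0$ because $|q_0'|\le1$.

\medskip\noindent Let $r\ge1$ and consider a test $(I,X)$ with pivot $z$. Fix $t$ and a sign
$\epsilon=\pm1$. For each colour $a$ we abbreviate
\[
q:=q_r(I,X),\quad p_a:=p_{r,a}(I,z),\quad R_a:=R_{r,a},\quad v_a:=q_{r-1}(I[z=a],X).
\]
By~\eqref{eq:range}, the function $R_a$ either vanishes identically or is positive on
$[0,1]$. Put $\ell_a:=0$ in the first case and $\ell_a:=\epsilon\tau_rR_a'/R_a$ in the
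second. Differentiating~\eqref{eq:pr} gives
\[
\epsilon\tau_r\,p_a'=p_a\xi_a,\qquad\text{where}\quad
\xi_a:=\ell_a-p_\bullet\ell_\bullet-p_\circ\ell_\circ .
\]

\medskip\noindent Let $T\in\cT_a(I,z)$ be undecided, with constant $\kappa(T)$, and write
$w:=q_{r-1}(T)\le\frac23$. The induction hypothesis and~\eqref{eq:hmax} give
\[
\frac{\tau_r|w'|}{1-w}\le(1+\eta)\bigl(h_{\kappa(T)}(w)+3\eta\bigr)\le h_{\kappa(T)}(w)+5\eta .
\]
There are at most four such tests for each colour. Hence there is a number $\tilde\ell_a$,
with $|\tilde\ell_a-\ell_a|\le20\eta$, such that the pair $(R_a,\tilde\ell_a)$ has the
profile of $a$ as its type. Replacing $\ell$ by $\tilde\ell$ changes each $\xi_a$ by at most
$40\eta$, and $(1-\delta)e^{40\eta}<1$. By Section~\ref{sec:profiles} and
Proposition~\ref{prop:ineq}, we conclude that
\[
p_\bullet e^{\xi_\bullet}+p_\circ e^{\xi_\circ}\le1,\qquad\text{and}\qquad
p_ae^{\xi_a}\le Q\ \text{ for each colour }a\text{ if }(I,X)\text{ is weak}.
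\]
For a weak test $X=\cC(y,c)$ we have $v_{\bar c}=0$. In all cases, then,
\begin{equation}\label{eq:tilt}
\sum_{a:\ p_av_a>0}p_ae^{\xi_a}\le\kappa .
\end{equation}

\medskip\noindent Recall that $q=\sum_ap_av_a$, and let $\Phi(v):=v\log(1/v)$, so that
$0\le\Phi\le1/e$ on $[0,1]$. If $q>0$, the inequality $x\le e^x-1$ and~\eqref{eq:tilt} give
\[
\sum_{a:\ p_av_a>0}p_av_a\Bigl(\xi_a-\log\frac{\kappa v_a}{q}\Bigr)
\le\frac q\kappa\sum_{a:\ p_av_a>0}p_ae^{\xi_a}-q\le0 .
\]
We rewrite this as
\[
\epsilon\tau_r\sum_ap_a'v_a\le q\log(\kappa/q)-\sum_ap_a\Phi(v_a),
\]
which also holds when $q=0$, as all its terms then vanish. The induction hypothesis, applied
to $v_a$, gives
\[
\epsilon\tau_r\sum_ap_av_a'\le(1+\eta)\sum_ap_a\bigl(\Phi(v_a)+\eta\bigr).
\]
When we add the last two inequalities, the terms in $\Phi$ almost cancel. Since
$p_\bullet+p_\circ\le\frac23$, we are left with
\[
\epsilon\tau_r\,q'\le q\log(\kappa/q)+\tfrac23\,\eta\,\bigl(e^{-1}+1+\eta\bigr)
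\le q\log(\kappa/q)+\eta .
\]
The sign $\epsilon$ was arbitrary, so \eqref{eq:induction} is proved.

\subsubsection{The estimate at an arbitrary vertex}\

\medskip\noindent Let $\rho:=1/(1+\eta)$. By~\eqref{eq:induction}, every test satisfies
\[ |q_{r-1}'|\le\frac{e^{-1}+\eta}{\tau_{r-1}}\le\frac{\rho^r}{\eta}. \]
Let $x$ be any free vertex, not necessarily a pivot. Each $R_{r,a}$ is a product of at most
five factors in $[0,1]$, so $|R_{r,a}'|\le5\rho^r/\eta$. The partial derivatives of
$p_{r,a}(I,x)$ with respect to $R_{r,\bullet}$ and $R_{r,\circ}$ have modulus at most $1$.
The lemma follows with $K:=10/\eta$. \qed

\end{document}
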